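\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,booktabs}
\usepackage[margin=0.95in]{geometry}

\newtheorem{lemma}{Lemma}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}

\def\calP{\mathcal{P}}
\def\calB{\mathcal{B}}
\def\calW{\mathcal{W}}
\def\calE{\mathcal{E}}
\def\spm{S\!P\!M}
\def\spmb{S\!P\!M_{\mathcal{B}}}
\def\Psibb{\Psi_{\calB}(\calB)}
\def\Psibp{\Psi_{\calB}(\calP)}

\title{Near-Tight Bounds for Boundary-Restricted\\ Shortest Path Map Equivalence Decompositions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\vspace{-0.5in}
\begin{abstract}
Let $\calP$ be a polygonal domain with $n$ vertices and $h$ holes, and let a source $s$ travel along the boundary $\calB$ of $\calP$. We count the combinatorial changes of the shortest path map of $s$. Wang recently proved that $O(n^{4+\epsilon})$ changes take place on $\calB$ and $O(n^5)$ in all of $\calP$. The known lower bound was $\Omega(n^2)$. We show that the correct exponent is $3$ in both cases. For the changes on $\calB$ we also determine the dependence on $h$: the worst-case number is $\Theta(n^2+nh^2)$, up to a factor of inverse-Ackermann type in the second term. For the changes in $\calP$ we prove the bound $O(n^{3+\epsilon})$. This gives near-cubic solutions to the boundary versions of the two-point shortest path query, geodesic diameter, and geodesic center problems.
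\end{abstract}

\section{Introduction}
\label{sec:intro}

Consider a polygonal domain $\calP$ with $n$ vertices, $h$ holes, and boundary $\calB$. The {\em shortest path map} $\spm(s)$ of a point $s$ groups the points $t\in\calP$ by the vertex sequence of the shortest $s$-$t$ path. Its restriction to $\calB$ is denoted by $\spmb(s)$. An {\em SPM-equivalence decomposition} groups the sources $s$ by the combinatorial structure of their maps. Chiang and Mitchell~\cite{CM} introduced this notion for two-point shortest path queries, and Wang~\cite{Wang} studied the variants in which $s$ or $t$ is confined to $\calB$.

We treat the two variants with $s\in\calB$, in Wang's notation. The decomposition $\Psibb$ cuts $\calB$ wherever $\spmb(s)$ changes, and its refinement $\Psibp$ cuts $\calB$ wherever $\spm(s)$ changes. We write $|\Psibb|$ and $|\Psibp|$ for their largest sizes over domains in general position with at most $n$ vertices and at most $h$ holes, where $1\le h\le n/3$. Wang proved $|\Psibb|=O(n^{4+\epsilon})$ and $|\Psibp|=O(n^5)$, and noted that both are $\Omega(n^2)$. Throughout, $\epsilon>0$ is any fixed constant.

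Let $\lambda(m)$ be the maximum length of a Davenport--Schinzel sequence on $m$ symbols, of a suitable constant order. The ratio $\lambda(m)/m$ is bounded by a function of the inverse Ackermann function of $m$, and in particular is $O(\log^*m)$~\cite{SA}. Our results are the following (see also Table~\ref{tab:results}).

\begin{itemize}
\item We prove that $|\Psibb|=O(n^2+nh\lambda(h))$ and $|\Psibb|=\Omega(n^2+nh^2)$. These bounds agree up to the factor $\lambda(h)/h$ over the whole range of $h$.
\item We prove that $|\Psibp|=O(n^{3+\epsilon})$. The lower bound above applies to $\Psibp$ too, and it is $\Omega(n^3)$ for $h=\Theta(n)$.
\item Combined with the algorithms of~\cite{Wang}, these bounds improve the query, diameter, and center results of that paper for $s\in\calB$.
\end{itemize}

We do not know whether the factors $\lambda(h)/h$ and $n^\epsilon$ can be removed, and we do not determine how $|\Psibp|$ depends on $h$. Sources in the interior of $\calP$ are not considered here.

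\begin{table}[ht]
\caption{Old and new bounds. The label $\calB$-$\calB$ means $s,t\in\calB$, and $\calB$-$\calP$ means $s\in\calB$, $t\in\calP$. The entries for queries bound both space and preprocessing time.}
\label{tab:results}
\centering
\medskip
\begin{tabular}{l|l|l}
\toprule
 & Previous & This paper\\
\hline
Size of $\Psibb$ & $O(n^{4+\epsilon})$~\cite{Wang} & $O(n^2+nh\lambda(h))$\\
Size of $\Psibp$ & $O(n^5)$~\cite{Wang} & $O(n^{3+\epsilon})$\\
Lower bound for both & $\Omega(n^2)$~\cite{CM,Wang} & $\Omega(n^2+nh^2)$\\
\hline
$\calB$-$\calB$ queries in $O(\log n)$ time & $O(n^{4+\epsilon})$~\cite{BMS,Wang} & $O(n^{3+\epsilon})$\\
$\calB$-$\calP$ queries in $O(\log^2 n)$ time & $O(n^5\log n)$~\cite{Wang} & $O(n^{3+\epsilon})$\\
$\calB$-$\calB$ diameter and center & $O(n^{4+\epsilon})$~\cite{Wang} & $O(n^{3+\epsilon})$\\
$\calB$-$\calP$ diameter & $O(n^5\log n)$~\cite{Wang} & $O(n^{3+\epsilon})$\\
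$\calB$-$\calP$ center & $O(n^5\log n\log^*n)$~\cite{Wang} & $O(n^{3+\epsilon})$\\
\bottomrule
\end{tabular}
\end{table}

\subsection{An overview of our approach}

Wang expresses the geodesic distance as the lower envelope of $O(n^3)$ functions of constant complexity. Both of our upper bounds begin by showing that most of these functions are unnecessary.

For $\Psibb$, we show that $O(nh)$ functions account for nearly all ties among three shortest paths, and that they can be handled in groups of $O(h)$. Shortest paths cross at most once, so a theorem of Przytycki~\cite{Prz} limits their homotopy classes. Counting shortest paths by their crossings goes back to Mount~\cite{Mount}. Alt et al.~\cite{ACGK} applied his bound in polygons with holes, and Gao, Kisfaludi-Bak, and Lid\'on~\cite{GKL} used Przytycki's work to count edge sequences on surfaces. Our additional observation is that the ties in one class lie on a few monotone chains, along which the paths change slowly.

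For the lower bound, we make one cell sweep repeatedly over $\Theta(h)$ thin cells. Korman et al.~\cite{KRRS} also use repeated sweeps in their lower bounds for kinetic geodesic Voronoi diagrams. In our construction, two polygonal chains with $\Theta(n)$ edges and a set of $\Theta(h)$ channels between them produce $\Theta(nh)$ sweeps.

For $\Psibp$, we show that $O(n^2)$ functions describe all shortest paths from $\calB$ to $\calP$. Their domains are assembled from the cells of $O(n)$ fixed shortest path maps. This reduces the problem to $O(n)$ kinetic problems with $O(n)$ functions each. Rubin~\cite{Rubin} proved a near-quadratic bound for the Voronoi diagram of points moving at unit speed, but our functions have varying weights and restricted domains. We prove the bound we need from a theorem of Kostochka and Pyber~\cite{KP}.

\paragraph{Outline.} Section~\ref{sec:pre} defines the events that we count. Section~\ref{sec:bb} contains both bounds for $\Psibb$, and Section~\ref{sec:bp} the bound for $\Psibp$. Section~\ref{sec:app} gives the applications.

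\section{Preliminaries}
\label{sec:pre}

We write $\overline{pq}$ for a segment, $|pq|$ for its length, and $d(p,q)$ for the geodesic distance. Unless stated otherwise, vertices and edges are those of $\calP$. The map $\spm(s)$ has size $O(n)$~\cite{HS}. The shortest paths to the points of one cell have the same last vertex, the {\em root} of the cell; the cell visible from $s$ has root $s$.

\paragraph{Breakpoints and events.}
The {\em breakpoints} of $\calB$ are the vertices and the endpoints of the segments of $\spmb(v)$, over all vertices $v$. There are $O(n^2)$ of them. Any other point of $\calB$ has a unique shortest path to each vertex.

Suppose that $s\in\calB$ is not a breakpoint and $t\in\calP$ is not a vertex. The {\em anchors} of a shortest $s$-$t$ path are the first vertex $u$ and the last vertex $v$ on it, if it contains any. Its length is then $|su|+d(u,v)+|vt|$. Different shortest $s$-$t$ paths have different last anchors. A path is {\em flat} if it does not turn at its last anchor, that is, if $t$ lies on an extension segment of $\spm(s)$.

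The {\em multiplicity} of $(s,t)$ is the number of shortest $s$-$t$ paths, with flat paths counted twice. It equals the number of cells that meet at $t$. We call $(s,t)$ a {\em boundary event} if $t\in\calB$ and the multiplicity is at least three. We call it an {\em interior event} if $t\notin\calB$ and the multiplicity is at least four. Between breakpoints, $\spmb(s)$ changes only at boundary events and $\spm(s)$ only at events of the two kinds~\cite{CM,Wang}. It therefore suffices to count events. A fixed source $s$ has $O(n)$ events, since each is at a node of $\spm(s)$.

\paragraph{General position assumption.}
As in~\cite{Wang}, no three vertices are collinear and shortest paths between vertices are unique. An event solves a system of equations, which says that its paths have equal lengths and that its flat paths do not turn. The system is determined by the anchors, by which paths are flat, and by the edges containing $s$ and (if $t\in\calB$) $t$. We assume that the multiplicities of boundary and interior events are exactly three and four, and that each event is an isolated solution of its system. Then each system accounts for $O(1)$ events, a property on which the bounds in~\cite{Wang} also rely.

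\begin{lemma}\label{lem:basic}
\begin{enumerate}
\item[(a)] If $x$ and $y$ lie on two shortest paths and neither is a common endpoint of them, then the paths coincide between $x$ and $y$.
\item[(b)] Let $s_1,s_2$ lie on one edge, and let $u$ be a vertex such that the triangle $us_1s_2$ lies in $\calP$. If $s_1$ and $s_2$ have shortest paths to $t$ through $u$, then for $s$ strictly between them, every shortest $s$-$t$ path passes through $u$.
\end{enumerate}
\end{lemma}
\begin{proof}
(a) Otherwise there are internally disjoint subpaths with the same ends, which are not common endpoints of the paths. Exchanging these subpaths gives shortest paths, and these can turn only at vertices. So both ends are vertices, contrary to uniqueness.

(b) Suppose the triangle is nondegenerate. A shortest $s$-$t$ path meets some $\overline{s_iu}$ at a point $x$. Then $d(s,t)=|sx|+|xu|+d(u,t)$, which forces $x=u$. In the degenerate case $s$ lies on some $\overline{s_iu}$. Prefixing $\overline{s_is}$ to a shortest $s$-$t$ path then gives a shortest path, which must continue straight to $u$.
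\end{proof}

\section{The decomposition $\boldsymbol{\Psibb}$}
\label{sec:bb}

A boundary event is {\em proper} if it has three shortest paths. Otherwise it has two, and one of them is flat.

\begin{lemma}\label{lem:flat}
There are $O(n^2)$ boundary events that are not proper.
\end{lemma}
\begin{proof}
Let $u,v$ be the anchors of the flat path. They are distinct, because $s$ does not see $t$. Hence $t$ is determined by $u$ and $v$: it ends the extension of the last edge of the shortest $u$-$v$ path. Charge the event to the segment of $\spmb(v)$ containing $s$, whose root is $u$. Suppose three events are charged to this segment. By Lemma~\ref{lem:basic}(b), both paths of the middle event have first anchor $u$. Its system then does not depend on $s$, so the event is not isolated.
\end{proof}

\subsection{Homotopy classes}

An {\em interval} of $\calB$ is a connected proper subset of a boundary cycle, possibly a single point. Two paths from an interval $S$ to an interval $T$ are in the same {\em class} if they are homotopic in $\calP$ with their ends sliding in $S$ and $T$.

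By Lemma~\ref{lem:basic}(a), two shortest paths with ends on $\calB$ can be pushed into the interior of $\calP$ so that they meet at most once apart from their ends. Finitely many simple curves can be put in pairwise minimal position simultaneously~\cite[Section 1.2]{FM}. Thus any finite set of such paths can be {\em redrawn}, by homotopies fixing their ends, as simple curves that pairwise meet at most once apart from their ends.

We use Przytycki's theorem~\cite[Theorem 1.2]{Prz}: {\em on a connected oriented punctured surface of Euler characteristic $\chi<0$, a set of pairwise non-homotopic essential simple arcs between punctures that pairwise intersect at most once has size at most $2|\chi|(|\chi|+1)$.}

\begin{lemma}\label{lem:classes}
Let $\calW$ be a partition of $\calB$ into $O(h)$ intervals, and let $X_1,\dots,X_m$ be disjoint intervals. The shortest paths from the $X_i$ to the intervals of $\calW$ fall into $O(h(h+m))$ classes in total.
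\end{lemma}
\begin{proof}
Take the $X_i$ in groups of at most $h$, and refine $\calW$ by one group at a time. It then suffices to show that, for a partition into $k=O(h)$ intervals, the shortest paths between its intervals fall into $O(h^2)$ classes.

Choose finitely many paths from distinct classes and redraw them. In each interval, contract to a point a closed subinterval that contains all path ends in that interval. Double the resulting surface along its boundary, and puncture it at the $k$ contracted points. This gives an oriented surface with $\chi=2-2h-k<0$. Folding the double back turns a homotopy of arcs into a homotopy in $\calP$ with sliding ends. So at most $k$ of our curves are inessential, and at most two of the others are homotopic to any one unoriented arc. Przytycki's theorem completes the proof.
\end{proof}

We will also work in the universal cover of $\calP$. Any finitely many lifted paths and intervals lie in a disc formed by lifted triangles of a triangulation. This disc is a simple polygon, except that it may overlap itself in the plane. Two of its points $p,q$ are joined by a unique geodesic $\pi(p,q)$, and lifts of shortest paths are geodesics. In particular, distinct shortest paths with the same ends are not homotopic.

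\begin{lemma}\label{lem:partition}
After discarding $O(nh)$ proper events, there is a partition $\calW$ of $\calB$ into $O(h)$ intervals with the following properties.
\begin{enumerate}
\item[(i)] Each interval contains $O(n/h)$ vertices.
\item[(ii)] No interval contains both points of a proper event.
\item[(iii)] For all $S,T\in\calW$, the paths of the proper events in $S\times T$ fall into $O(h)$ classes.
\end{enumerate}
\end{lemma}
\begin{proof}
Start with any partition into $O(h)$ intervals that satisfies (i). An event $(s,t)$ violating (ii) spans a subinterval $[s,t]$. We claim that a family of pairwise disjoint such subintervals has size $O(h)$.

For each member of the family, take a shortest $s$-$t$ path not homotopic to $[s,t]$. Redraw these paths, and close each by a curve running just behind $[s,t]$ inside the obstacle. Two closed curves cross an even number of times, so we obtain disjoint simple closed curves. They divide the sphere into faces, whose adjacency graph is a tree. Mark a point in each of the $h+1$ obstacles, away from $\calB$. Every curve has a marked point on each side, so every leaf of the tree is a marked face. Every curve also borders the face containing the point of its own obstacle, so every tree edge has a marked end. The degrees of the marked faces sum to at most $2(h+1)$ plus the number of leaves. Hence the tree has at most $3(h+1)$ edges, which proves the claim.

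It follows that $O(h)$ points pierce all the subintervals $[s,t]$. Making each of these points an interval gives a partition $\calW_0$ satisfying (i) and (ii).

Now scan the sources of the proper events along each interval of $\calW_0$, counting the classes of their paths to the intervals of $\calW_0$. When the count first exceeds $Kh$, cut at the current source and restart after it. If there are $m$ cuts, Lemma~\ref{lem:classes} gives $mKh\le ch(h+m)$ for a constant $c$. With $K=2c$ we get $m\le h$. Make each cut point an interval and discard its $O(n)$ events. Shrinking a target interval does not increase the number of classes ending in it, so (iii) holds.
\end{proof}

\subsection{Chains and runs}

Fix $\calW$ as in Lemma~\ref{lem:partition}. By Lemma~\ref{lem:classes}, there are $O(h^2)$ classes in total. For a class $\alpha$ from $S$ to $T$, fix lifts $\tilde S$ and $\tilde T$ such that the paths of $\alpha$ lift to paths from $\tilde S$ to $\tilde T$. An event has at most one path in $\alpha$. A {\em chain} is a sequence of events along which $s$ moves monotonically in $S$ and $t$ moves monotonically in $T$, both in the weak sense.

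\begin{lemma}\label{lem:chains}
The proper events that have a path in $\alpha$ can be partitioned into four chains.
\end{lemma}
\begin{proof}
For each such event $(s,t)\in\tilde S\times\tilde T$, choose another of its shortest paths, $\gamma$. Let $\gamma_1$ be the lift of $\gamma$ that starts at $s$, and let $t^*$ be its end. Let $\gamma_2$ be the lift that ends at $t$, and let $s^*$ be its start. We have $t^*\ne t$, $s^*\ne s$, and $S\ne T$, so neither $t^*$ nor $s^*$ lies in $\tilde S\cup\tilde T$. The rest of the boundary has two sides, left and right. Sort the events into four types according to the sides containing $t^*$ and $s^*$.

Let $(s',t')$ be another event of the same type. Suppose that $s'$ is strictly beyond $s$ toward the side of $t^*$, and that $t'$ is strictly beyond $t$ toward the side of $s^*$. Then $\pi(s',t')$ separates $s$ from $t^*$ and $t$ from $s^*$, so it meets both $\gamma_1$ and $\gamma_2$. Its projection has no endpoint in common with $\gamma$. By Lemma~\ref{lem:basic}(a), the two paths coincide between the meeting points. This gives $\gamma_1=\gamma_2$, a contradiction. So no event of a type strictly dominates another in these two directions, and the type can be ordered as a chain.
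\end{proof}

An anchor of the lifted path $\pi(s,t)$ lies on the left or the right part of the boundary between $s$ and $t$. Split each chain into four subsequences according to the sides of the two anchors. From now on, ``chain'' refers to these at most $16$ sequences per class.

A {\em run} is a maximal contiguous part of a chain in which four lifted objects stay the same: the edge $e$ containing $s$, the edge $e'$ containing $t$, and the two anchors. To count runs, we relate the edges of a geodesic to geodesics toward one fixed point, as Suri~\cite{Suri} did in simple polygons.

\begin{lemma}\label{lem:runs}
There are $O(nh)$ runs in total.
\end{lemma}
\begin{proof}
Along a chain, the pair $(e,e')$ changes $O(n/h)$ times. This contributes $O(nh)$ over all chains. By symmetry, it remains to count the changes of the first anchor while $(e,e')$ stays fixed, in chains whose first anchors are on the left.

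Order the boundary from $\tilde S$ along the left side to $\tilde T$. We use the following property:
\begin{equation}\label{eq:pinch}
\text{if } u\in\pi(p,q) \text{ and } p\le p'\le u\le q'\le q, \text{ then } u\in\pi(p',q').
\end{equation}
It holds because the region between $\pi(p,q)$ and the boundary part $[p,q]$ is geodesically convex and is pinched at $u$.

Let $(s_1,t_1)$ and $(s_2,t_2)$ be consecutive events with the same $(e,e')$, numbered so that their first anchors satisfy $u_1<u_2$. By~\eqref{eq:pinch}, $u_1\in\pi(s_1,u_2)$. Also $s_2<s_1$, since otherwise~\eqref{eq:pinch} would put $u_1$ on $\overline{s_2u_2}$. So the first anchor moves monotonically while $(e,e')$ is fixed.

Since $s_2$ sees both $s_1$ and $u_2$, the geodesic $\pi(s_1,u_2)$ is a convex chain in the triangle $s_1s_2u_2$. The backward extension of any edge of $\pi(u_1,u_2)$ therefore first hits the boundary at a point $z\in\overline{s_2s_1}$. As $s_1\neq s_2$, a given point $z$ can arise from at most two consecutive pairs of one chain. Let $a$ be the first endpoint of $\tilde T$ in our order. There are three cases.

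\begin{itemize}
\item Suppose $u_2\le a$. By~\eqref{eq:pinch}, $u_2\in\pi(s_1,a)$, so $\pi(u_1,u_2)$ is a prefix of $\pi(u_1,a)$. Charge the change to the vertex $u_1$ together with the class of the shortest path $\pi(u_1,t_1)$ from this vertex to $T$. These data determine the first edge of $\pi(u_1,a)$, hence its point $z\in\tilde S$, and hence $\alpha$. They are thus charged $O(1)$ times. Lemma~\ref{lem:classes}, with the $n$ vertices as the $X_i$, bounds the total by $O(nh)$.
\item Suppose $a\le u_1$. Then $u_2\in\tilde T$, and by~\eqref{eq:pinch}, $\pi(u_1,u_2)$ is a suffix of $\pi(a,u_2)$. The pair $(\alpha,u_2)$ determines its last edge, and hence a point $z$. There are $O(h^2\cdot n/h)$ such pairs.
\item Suppose $u_1<a<u_2$. By monotonicity, this happens at most once for each chain and each $(e,e')$ on it.\qedhere
\end{itemize}
\end{proof}

\subsection{Upper bound for $\boldsymbol{|\Psibb|}$}

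Consider a run with anchors $u,v$. Let $I\subset e$ and $J\subset e'$ be the segments spanned by its sources and its targets. The cover is simply connected, so the triangles joining $u$ to $I$ and $v$ to $J$ lie in $\calP$, and they contain no other vertices. We identify the run with the function $f(s,t)=|su|+d(u,v)+|vt|$ on $I\times J$. Each value of $f$ is the length of a path in $\calP$.

\begin{lemma}\label{lem:envelope}
Given $m$ runs, there are $O(m\lambda(m))$ proper events whose three paths all belong to these runs.
\end{lemma}
\begin{proof}
Fix a run $f$ with last anchor $v$, and draw $e'$ horizontally with $\calP$ above it. We count the events at which the path of $f$ reaches $t$ between the other two. For another run $g$, with last anchor $v'$, let $Z_g$ be the set of pairs $(s,t)$ at which $f$ and $g$ are defined and equal, and $v'$ is strictly clockwise from $v$ as seen from $t$. This set has constant complexity and contains $O(1)$ points for each $s$.

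Let $(s,t)$ be an event that we are counting. Suppose $(s,t')\in Z_g$ for some $t'$ to the left of $t$. The segment $\overline{t'v'}$ starts in the triangle $vt't$ and meets $\overline{vt}$ at a point $x\ne v$. Then
\[
d(s,x)\le g(s,t')-|t'x|=d(s,v)+|vt'|-|t'x|<d(s,v)+|vx|.
\]
This is impossible, since $x$ lies after $v$ on a shortest path from $s$. Hence $t$ is the leftmost point with $(s,t)\in\bigcup_gZ_g$.

As a function of $s$, this leftmost point is the envelope of $O(m)$ algebraic arcs of constant degree, and so has $O(\lambda(m))$ pieces~\cite{SA}. The counterclockwise anchors give a symmetric envelope. Together they divide $I$ into $O(\lambda(m))$ parts, on each of which the two envelopes are attained by fixed runs $g$ and $g'$. At an event in such a part, $f$, $g$, and $g'$ all equal $d(s,t)$, so they give its three paths. Each part therefore has $O(1)$ of the events.
\end{proof}

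Fix $S,T\in\calW$, and suppose that the classes from $S$ to $T$ have $N$ runs. Sort the $2N$ endpoints of their segments $I$, and cut $S$ at every $h$-th one. By Lemma~\ref{lem:partition}(iii), these runs belong to $O(h)$ chains. Within a chain, the segments $I$ have disjoint interiors. So each of the at most $2N/h+1$ pieces of $S$ between cut points meets $O(\min\{h,N\})$ runs. By Lemma~\ref{lem:envelope}, the pieces have $O(N\lambda(h))$ proper events with targets in $T$.

By Lemma~\ref{lem:runs}, the sum over all $S,T$ is $O(nh\lambda(h))$. There are $O(n)$ cut points in total, and they have $O(n^2)$ events. Adding the breakpoints, the discarded events, and the events of Lemma~\ref{lem:flat} gives the following.

\begin{theorem}\label{thm:bb}
The number of boundary events, and hence $|\Psibb|$, is $O(n^2+nh\lambda(h))$.
\end{theorem}

\subsection{Lower bound for $\boldsymbol{|\Psibb|}$}

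Let $k\ge3$ and $m\ge1$. We first describe $2k+1$ vertically moving points whose lower convex hull changes $\Omega(k^2)$ times. We then build a domain in which this motion is replayed $m$ times.

\paragraph{The moving points.}
For $0<c<1$, put $a(c)=\sqrt{1-c^2}$ and $b(c)=\sqrt{1-(1-c)^2}$. At time $\xi\in[0,1]$, the point with parameters $(c,w)$ is at
\[
\bigl(c,\;w+g_\xi(c)\bigr),\qquad\text{where } g_\xi(c)=-a(c)\,\xi^2-b(c)\,(1-\xi)^2 .
\]

\begin{lemma}\label{lem:hull}
There are such points $M_0,\dots,M_k,L_1,\dots,L_k$, in strict left-to-right order, and disjoint intervals $X_1,\dots,X_k\subset(0,1)$, with the following property. For all $1\le i\le k$ and $1\le j<k$, at some time $\xi_{ij}\in X_i$ the points $M_0,\dots,M_j$ are vertices of the lower hull, while $M_{j+1},\dots,M_k$ lie strictly above $\overline{M_jL_i}$.
\end{lemma}
\begin{proof}
The functions $a$ and $b$ are strictly concave, so $g_\xi$ is strictly convex. For $c>1/2$, the height of $g_\xi(c)$ above the tangent at $1/2$ is $A(c)\xi^2+B(c)(1-\xi)^2$, with $A,B>0$ independent of $\xi$. As $c\to1$, the derivative of $A$ is unbounded and that of $B$ is bounded. So $B/(A+B)$ is not constant, and it takes distinct values $\xi_1,\dots,\xi_k$ at some $k$ abscissas in $(1/2,1)$. Place the $L_i$ at these abscissas.

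For $\gamma>0$, choose the parameter $w$ of $L_i$ so that its height above the tangent is $(A+B)(\xi-\xi_i)^2-\gamma$. Let $X_i$ be the interval where this height is at most $\gamma$. If $\gamma$ is small, the $X_i$ are disjoint and lie in $(0,1)$.

Give $M_j$ the parameters $(1/2+j\eta,0)$, and let $\ell_j$ be the line through $M_{j-1}$ and $M_j$. If $\eta>0$ is small, all these lines stay within $\gamma/2$ of the tangent over $[1/2,1]$. To the right of $M_k$ they are ordered $\ell_1<\dots<\ell_k$. During $X_i$, the point $L_i$ passes from above all the lines to below all of them, while the other $L_{i'}$ stay above them. Take for $\xi_{ij}$ a time at which $L_i$ is strictly between $\ell_j$ and $\ell_{j+1}$.
\end{proof}

\paragraph{The domain.}
Index all $2k+1$ points by $\nu$. Let $(c_\nu,w_\nu)$ be their parameters, and put
\[
a_\nu=a(c_\nu),\qquad b_\nu=b(c_\nu),\qquad \rho_\nu=\frac{a_\nu^2+b_\nu^2}{2(3-a_\nu-b_\nu)}.
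\]
Choose continuous piecewise linear functions $y_1,y_2$ on $[-1,2m]$, with $O(m)$ pieces, such that
\[
x^2+y_1(x)=\xi^2,\qquad x^2+y_2(x)=(1-\xi)^2
\]
whenever $x=2l+\xi$ with $l\in\{0,\dots,m-1\}$ and $\xi\in[0,1]$. This is possible because the quadratic terms cancel.

The domain has two rooms, each with its own coordinate origin. Let $\delta>0$ be small. The source room is bounded by the {\em floor} $s(x)=(\delta x,\delta^2y_1(x))$, $x\in[-1,2m]$, and by a polygonal line that joins the ends of the floor through the points $u_\nu=\rho_\nu(c_\nu,a_\nu)$ in angular order. The target room is formed in the same way from the floor $t(x)=(\delta x,\delta^2y_2(x))$ and the points $v_\nu=\rho_\nu(1-c_\nu,b_\nu)$. The floors have length and slopes $O(\delta)$, where constants may depend on $k$ and $m$. So each $u_\nu$ and each $v_\nu$ sees the entire floor of its room.

The points $u_\nu$ and $v_\nu$ occur in opposite angular orders. We can therefore join each $u_\nu$ to $v_\nu$ by a polygonal {\em channel} with $O(1)$ bends, so that the channels are disjoint and lie outside the rooms. Let the channels contain long parallel stretches of equal length. One Z-shaped switchback in each stretch adjusts the length of channel $\nu$ to $\Lambda-2\rho_\nu+\delta^2w_\nu$, for a common large $\Lambda$. For now the channels have width zero. The distance between points $s,t$ of the two floors is then $\min_\nu f_\nu(s,t)$, where
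\[
f_\nu(s,t)=|su_\nu|+\Lambda-2\rho_\nu+\delta^2w_\nu+|v_\nu t| .
\]

\paragraph{Counting the changes.}
For bounded $z$, Taylor expansion gives
\begin{align*}
|s(x)u_\nu|&=\rho_\nu-\delta xc_\nu-\delta^2y_1(x)a_\nu+\delta^2x^2a_\nu^2/(2\rho_\nu)+O(\delta^3),\\
|t(x+\delta z)v_\nu|&=\rho_\nu-(\delta x+\delta^2z)(1-c_\nu)-\delta^2y_2(x)b_\nu+\delta^2x^2b_\nu^2/(2\rho_\nu)+O(\delta^3).
\end{align*}
For $x=2l+\xi$, the choice of $\rho_\nu$, $y_1$, and $y_2$ yields
\begin{equation}\label{eq:taylor}
f_\nu\bigl(s(x),t(x+\delta z)\bigr)=\Lambda-\delta x+\delta^2(3x^2-z)+\delta^2\bigl[c_\nu z+w_\nu+g_\xi(c_\nu)\bigr]+O(\delta^3).
\end{equation}
Apart from the error term, only the bracket depends on $\nu$. It is the inner product of $(z,1)$ with the moving point $\nu$.

Take $s=s(2l+\xi_{ij})$, with $\delta$ sufficiently small. Each of $M_0,\dots,M_j$ is the unique minimizer of the bracket for some $z$. By~\eqref{eq:taylor}, its channel is strictly best for some point of the target floor.

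Now let $j'>j$. For some $z$, the brackets of both $M_j$ and $L_i$ are smaller than that of $M_{j'}$. So both channels beat $M_{j'}$ at some point $t_0$ of the target floor. The derivative of $f_\nu$ with respect to the abscissa of $t$ is $c_\nu-1+O(\delta)$. Hence $M_j$ beats $M_{j'}$ everywhere to the right of $t_0$, and $L_i$ beats it everywhere to the left.

Thus the $M$-channels used by shortest paths from $s$ to the target floor are exactly $M_0,\dots,M_j$. These finitely many strict conditions persist when the channels are given a small positive width, and then under every sufficiently small perturbation of the vertices. For each $l$ and $i$, the map $\spmb(s(x))$ takes at least $k-1$ different forms for $x\in 2l+X_i$. We obtain a domain in general position with $O(m+k)$ vertices, $2k$ holes, and at least $mk(k-2)$ changes. Taking $k=\Theta(h)$ and $m=\Theta(n)$ gives $\Omega(nh^2)$ for all $h$ above a constant.

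The bound $\Omega(n^2)$ needs no holes. Add $\Theta(n)$ short thin inward spikes to a convex polygon, with tips in generic convex position. The line through any two tips meets $\calB$ where the shortest path to the farther tip changes.

\begin{theorem}\label{thm:lower}
Both $|\Psibb|$ and $|\Psibp|$ are $\Omega(n^2+nh^2)$.
\end{theorem}

\section{The decomposition $\boldsymbol{\Psibp}$}
\label{sec:bp}

By Theorem~\ref{thm:bb}, only the interior events remain to be counted.

\subsection{Defining functions}

A {\em sector} with {\em apex} at a vertex $v$ is a semialgebraic set $R\subset\calP$ of constant complexity with three properties: it contains no vertex, it contains $\overline{vt}\setminus\{v\}$ for each $t\in R$, and its directions from $v$ form an interval. A {\em fan} is a union of sectors with a common apex and disjoint direction intervals. Its {\em size} is the number of sectors.

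Given $O(n)$ points $p\in\calP$ with weights $w_p$, let $D(t)=\min_p(w_p+d(p,t))$. For a vertex $v$, let $C_D(v)$ be the set of points $t\ne v$ such that $\overline{vt}$ lies in $\calP$, contains no other vertex, and satisfies $D(t)=D(v)+|vt|$. These sets are the cells of a shortest path map with weighted sources. They are star-shaped and interior-disjoint, and the map has $O(n)$ straight and hyperbolic edges~\cite{HS}. Cut each cell along the rays from $v$ through its corners, as in~\cite{BMS}, and treat these rays as separate sectors. Then {\em the sets $C_D(v)$ are fans of total size $O(n)$.}

An {\em elementary function} consists of a vertex $v$, a segment $I$ inside one segment of $\spmb(v)$, and a sector $R$ with apex $v$. Its value on $I\times R$ is $f(s,t)=d(s,v)+|vt|$. It has constant complexity and satisfies $f\ge d$. A set of elementary functions is a {\em cover} of a segment $e\subset\calB$ if the following hold.
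\begin{enumerate}
\item[(C1)] If a shortest path from a non-breakpoint $s\in e$ to a non-vertex $t$ has last anchor $v$, then some function with apex $v$ is defined at $(s,t)$.
\item[(C2)] Functions with the same apex and intersecting segments $I$ have disjoint direction intervals.
\end{enumerate}

\begin{lemma}\label{lem:cover}
If $\calB$ is cut at its vertices and at $W$ further points, then the resulting open segments have covers of total size $O(n(n+W))$.
\end{lemma}
\begin{proof}
For each vertex $v$, cut the segments of $\spmb(v)$ at the $W$ points. This gives $O(n(n+W))$ pairs $(v,I)$, where $I$ is an open segment. Let $Y(v,I)$ be the set of non-vertices $t$ reached from some $s\in I$ by a shortest path with last anchor $v$. It suffices to enclose each $Y(v,I)$ in a fan so that the fans have total size $O(n(n+W))$.

Let $u$ be the root of $I$ in $\spm(v)$. Suppose first that $I$ lies on an edge incident to $u$. The end $p$ of $I$ nearer to $u$ is then $u$ itself or a cut point, and $Y(v,I)$ lies in the cell of $v$ in $\spm(p)$. Each such cell is used at most twice, so these pairs are within the bound. We set them aside.

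\smallskip
{\em Groups.} Triangulate $\calP$, using the cut points as additional vertices. The triangles have $O(n+W)$ corners in total. All segments $\overline{us}$ with $s\in I$ leave $u$ through the same corner and meet the same sequence of triangle sides, the last of which contains $I$. Group the pairs $(v,I)$ by $v$, by $u$, and by the corner at $u$. By Lemma~\ref{lem:basic}(b), distinct segments $I$ of a group have distinct sequences. Merging common prefixes gives a binary tree whose leaves are these segments. At a branching node, the segments from $u$ enter a triangle $\tau$ through one side and leave through the two other sides, which meet at a corner $o$.

Measure directions at $v$ in $[0,\Theta]$, where $\Theta<2\pi$ is the interior angle of $\calP$. A shortest path through $v$ has one of its two incident directions in $[0,\Theta-\pi]$ and the other in $[\pi,\Theta]$. We treat these two disjoint ranges separately, and restrict all sets $Y(v,I)$ to one of them. Fix a branching node. Let $Y_1$ and $Y_2$ be the unions of the sets $Y(v,I)$ over its two subtrees.

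\smallskip
{\em Claim 1. The range of directions splits into two intervals $\Phi_1,\Phi_2$ such that $Y_1\subseteq Y_2$ within $\Phi_1$ and $Y_2\subseteq Y_1$ within $\Phi_2$.}

Take $t_1\in Y_1\setminus Y_2$ and $t_2\in Y_2\setminus Y_1$. Their directions from $v$ differ, since both sets are star-shaped. Let $\pi_i$ be a shortest path with anchors $u,v$ from a source $s_i$ in the $i$-th subtree to $t_i$. These paths have no common endpoint: $s_1=t_2$, for example, would give $u=v$ and a direction lying in both ranges. By Lemma~\ref{lem:basic}(a), they share only the path from $u$ to $v$. So $H=\pi_1\cup\pi_2$ is a tree with four leaves.

Let $\gamma_{12}$ be a shortest $s_1$-$t_2$ path. As $t_2\notin Y_1$, it is strictly shorter than the route in $H$. Suppose it met $\pi_1$ after $s_1$. Exchanging prefixes would give a shortest $s_1$-$t_2$ path that starts along $\overline{s_1u}$ and hence passes through $u$. That path would have the length of the route in $H$, a contradiction. Symmetrically, $\gamma_{12}$ does not meet $\pi_2$ before $t_2$. So $\gamma_{12}$ avoids $H$ except at its ends, and so does a shortest $s_2$-$t_1$ path $\gamma_{21}$.

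If the leaves had the cyclic order $s_1,s_2,t_2,t_1$ around $H$, then $\gamma_{12}$ and $\gamma_{21}$ would intersect. Exchanging their tails would give
\[
d(s_1,t_1)+d(s_2,t_2)\le|\gamma_{12}|+|\gamma_{21}|<|\pi_1|+|\pi_2|,
\]
which is impossible. So the cyclic order is always $s_1,s_2,t_1,t_2$. The angular order of $s_1,s_2$ at $u$ is fixed by the subtrees. Hence the angular order of $t_1,t_2$ at $v$ is the same for all choices of $t_1$ and $t_2$, and the claim follows.

\smallskip
Let $U$ be the set of vertices $u'$ such that $\overline{u'o}$ lies in $\calP$, has no vertex in its interior, and crosses the interior of the side of $\tau$ opposite $o$. Then $u\in U$. Put $D(t)=\min_{u'\in U}(|ou'|+d(u',t))$. The function $D$ depends only on the corner $(\tau,o)$.

\smallskip
{\em Claim 2. We have $Y_1\cap Y_2\subseteq C_D(v)$. If this intersection is nonempty, then $u$ is the unique minimizer in the definition of $D(v)$.}

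Let $t\in Y_1\cap Y_2$ and $u'\in U\setminus\{u\}$. On each side of $\overline{uo}$ there is a segment $\overline{us}$ that begins a shortest $s$-$t$ path. Choose the one on the same side as $u'$, and let $x'$ be the point where it leaves $\tau$. The triangle $uox'$ has no vertex other than possibly its corners $u$ and $o$. So $\overline{ou'}$ meets $\overline{us}$ at a point $x\ne u$. Since $\overline{xu}$ begins a shortest $x$-$t$ path,
\[
|ou|+d(u,t)<|ox|+|xu|+d(u,t)\le|ox|+|xu'|+d(u',t)=|ou'|+d(u',t).
\]
The claim follows from $d(u,t)=d(u,v)+|vt|$ and $d(u',t)\le d(u',v)+|vt|$.

\smallskip
{\em Distributing fans.} We assign fans from the root of the tree downward. The root receives the cell of $v$ in $\spm(u)$, which contains all the sets $Y(v,I)$ of the group. Suppose a branching node has received a fan $A\supseteq Y_1\cup Y_2$. Let $C=C_D(v)$ if $Y_1\cap Y_2\neq\emptyset$, and let $C$ be empty otherwise. The first child receives $C$ within $\Phi_1$ and $A$ within $\Phi_2$. The second receives $A$ within $\Phi_1$ and $C$ within $\Phi_2$. By the two claims, these fans contain $Y_1$ and $Y_2$. Their sizes sum to at most $|A|+|C|+2$. Every sector produced is an original sector restricted to an interval of directions, so it has constant complexity.

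It remains to sum over all groups and both ranges. The additive terms total $O(n(n+W))$, since there are fewer branching nodes than leaves. For each corner at a vertex $u$, the roots use each cell of $\spm(u)$ at most twice. For each corner $(\tau,o)$ and each $v$, Claim 2 shows that $C_D(v)$ is used for only one $u$, and the segment $\overline{uo}$ then determines the branching node. So $C_D(v)$ is also used at most twice. Each corner thus contributes $O(n)$.
\end{proof}

\begin{lemma}\label{lem:windows}
There are $O(n)$ segments of $\calB$, each having a cover of size $O(n)$, that contain the sources of all but $O(n^2)$ interior events.
\end{lemma}
\begin{proof}
Scan the sources of the interior events along each edge. When the segment spanned by the scanned sources first fails to have a cover of size at most $Kn$, discard the events of the current source and restart after it. Suppose there are $W$ restarts. Apply Lemma~\ref{lem:cover} with a cut just after each discarded source. This gives $WKn\le cn(n+W)$ for a constant $c$. With $K=2c$ we get $W\le n$.
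\end{proof}

\subsection{Upper bound for $\boldsymbol{|\Psibp|}$}

Fix a segment $e$ with a cover $F$ of size $m$, and a constant $0<\delta<1$. Assign to each interior event with source in $e$ the functions that (C1) provides for its paths. This is a set of two to four functions, and each such set is assigned to $O(1)$ events. For a set $\calE$ of events, let $G(\calE)$ be the graph on their functions in which two functions are adjacent if they are assigned to a common event of $\calE$.

We use the theorem of Kostochka and Pyber~\cite{KP}: {\em every graph with $N$ vertices and at least $4^{p^2}N^{1+\delta}$ edges contains a subdivision of $K_p$ with at most $7p^2\log p/\delta$ vertices.}

\begin{lemma}\label{lem:sparse}
There are constants $q$ and $c$, depending only on $\delta$, with the following property. Let $\calE_1,\dots,\calE_q$ be nonempty sets of events whose sources occur in this order along $e$, with ties allowed. If the intersection of the graphs $G(\calE_i)$ has $N$ vertices, then it has at most $cN^{1+\delta}$ edges.
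\end{lemma}
\begin{proof}
Choose $p$ so large that $k=7p^2\log p/\delta$ satisfies $k+p^2<\binom p4/5$, and let $c=4^{p^2}$. If the bound fails, the intersection contains a subdivision $H$ of $K_p$ on a set $F'$ of at most $k$ functions. The graph $H$ has at most $k+p^2$ edges. Every drawing of $H$ has at least $\binom p4/5$ crossings, by the usual count of copies of $K_5$ in $K_p$. We will draw $H$ with no more crossings than edges, a contradiction.

Say that $f\in F'$, with apex $v$, {\em reaches} $t$ from $s$ if it is defined at $(s,t)$ and, for every $x$ interior to $\overline{vt}$, it is strictly smaller at $(s,x)$ than all other functions of $F'$ defined there. Say that $f,g\in F'$ are {\em linked} at $s$ if there is a {\em witness} $t$ such that both reach $t$, both attain the minimum of $F'$ at $(s,t)$, and at most four functions of $F'$ attain that minimum.

Two functions of $F'$ assigned to an event $(s,t)$ are linked at $s$. Indeed, along its last segment $\overline{vt}$, each equals $d(s,\cdot)$, while all functions are at least $d$. By (C2), another function tying with it at an interior point $x$ would have a different apex. It would give a shortest path to $x$ from a different direction, and so a shortest path to $t$ that turns at $x$. At $t$ itself, the minimizing functions give distinct shortest paths, so there are at most four.

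Being linked is a first-order condition on at most $k$ functions of constant complexity. By quantifier elimination~\cite{BPR}, there is a set of at most $C=C(k)$ points of $e$ outside which the set of linked pairs is locally constant. Put $q=2C+1$. The segments spanned by the sources of the $\calE_i$ have disjoint interiors, so one of them either is a single point or avoids these $C$ points. Every edge of $H$ is linked somewhere in this segment. Hence all edges of $H$ are linked at a common point $s$.

Choose a witness at $s$ for each edge of $H$, and join it by segments to the two apices. An interior point of such a segment has a unique minimizing function. It is therefore not a witness and does not lie on any other of the segments. Functions with the same apex have disjoint direction intervals, so we can pull their apices apart without crossings. This gives a plane graph in which every witness has degree at most four. Routing each edge of $H$ along its two segments creates at most one crossing near each witness, and none elsewhere.
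\end{proof}

\begin{lemma}\label{lem:kinetic}
There are $O(m^{2+5\delta})$ interior events with source in $e$.
\end{lemma}
\begin{proof}
Choose a constant integer $r>q$ with $r^\delta\ge2q^{1+\delta}$, and put $\Delta=r\binom rq\,c\,m^\delta$. A function of degree at most $2\Delta$ in $G(\calE)$ is assigned to $O(\Delta^3)$ events of $\calE$. Let $A=O(m^{3\delta})$ be at least this number and at least $r$. We prove by induction on the number $E$ of edges of $G(\calE)$ that
\[
|\calE|\le A\,E^{1+\delta}.
\]
Since $E\le m^2$, this implies the lemma. The statement is immediate if $|\calE|<r$.

If some vertex of $G(\calE)$ has degree at most $2\Delta$, delete its events. This removes at most $A$ events and at least one edge, and the induction hypothesis gives the bound.

Otherwise $E>\Delta N$, where $N\le m$ is the number of vertices of $G(\calE)$. Sort $\calE$ by source and split it into $r$ consecutive parts, each of size at least $|\calE|/(2r)$. By Lemma~\ref{lem:sparse}, at most $\binom rq cN^{1+\delta}\le\Delta N/r$ edges occur in the graphs of $q$ or more parts. The edge counts of the $r$ parts therefore sum to at most $(q-1)E+\Delta N\le qE$. Some part has at most $qE/r<E$ edges, and induction gives
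\[
|\calE|\le 2rA\,(qE/r)^{1+\delta}\le A\,E^{1+\delta}.\qedhere
\]
\end{proof}

Apply Lemma~\ref{lem:kinetic} with $\delta=\epsilon/5$ to each segment of Lemma~\ref{lem:windows}. Together with Theorem~\ref{thm:bb}, this proves the following.

\begin{theorem}\label{thm:bp}
The total number of events, and hence $|\Psibp|$, is $O(n^{3+\epsilon})$.
\end{theorem}

\section{Algorithms and applications}
\label{sec:app}

The algorithms in this section are Wang's~\cite{Wang}. Their costs are stated in terms of the sizes of the decompositions, so we only need to substitute our bounds.

His sweep constructs $\Psibp$ in $O((n^2+|\Psibp|)\log n)$ time. It reports the boundary events along the way, and so also yields $\Psibb$.

\begin{corollary}
Both $\Psibb$ and $\Psibp$ can be constructed in $O(n^{3+\epsilon})$ time. In terms of $n$, this is worst-case optimal up to the factor $n^\epsilon$.
\end{corollary}

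\paragraph{Two-point shortest path queries.}
Given $\Psibb$, Wang answers $\calB$-$\calB$ queries in $O(\log n)$ time with $O(|\Psibb|\log n)$ preprocessing time and space. He answers $\calB$-$\calP$ queries in $O(\log^2n)$ time with $O((n^2+|\Psibp|)\log n)$ preprocessing time and space.

\begin{corollary}
With $O(n^{3+\epsilon})$ preprocessing time and space, $d(s,t)$ can be found in $O(\log n)$ time if both query points lie on $\calB$, and in $O(\log^2n)$ time if one of them does.
\end{corollary}

\paragraph{Geodesic diameter and center.}
Let $X$ be $\calB$ or $\calP$. The $\calB$-$X$ diameter is $\max_{s\in\calB}\max_{t\in X}d(s,t)$, and a $\calB$-$X$ center is a point $s\in\calB$ that minimizes $\max_{t\in X}d(s,t)$. Once $\Psi_{\calB}(X)$ is constructed, Wang solves both problems in $O(|\Psi_{\calB}(X)|\log n\log^*n)$ time.

\begin{corollary}
In the $\calB$-$\calB$ and $\calB$-$\calP$ cases, the geodesic diameter and all geodesic centers can be found in $O(n^{3+\epsilon})$ time.
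\end{corollary}

\end{document}
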